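\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage[margin=0.95in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{observation}[definition]{Observation}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\TC}{\mathcal{T}}

\title{The top cycle of majority voting on matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is popular if it loses no vote against another matching, the voters being the nodes of the graph. Popular matchings may not exist. The classical substitute from voting theory is the top cycle, or Smith set: the matchings that can be reached from any starting point by a sequence of votes in which no proposal loses.

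We prove a trichotomy for the top cycle of marriage and roommates instances, with ties and incomplete lists allowed. If the graph has $17$ disjoint edges, then the top cycle consists of all nonempty matchings, or of all matchings with at least two edges, or only of matchings that never lose by more than one vote. For complete strict lists (with equal sides, or an even number of roommates), it is either the set of stable matchings or the set of all nonempty matchings, and in random instances it is the latter with high probability. Finally we show that testing membership in the top cycle is NP-complete, even for marriage instances with complete strict lists.
\end{abstract}

\section{Introduction}

Majority voting on matchings goes back to G\"ardenfors \cite{Gar75}. A \textbf{roommates instance} is a graph $G=(V,E)$ in which every node $v$ ranks its neighbors, possibly with ties, and prefers each of them to being unmatched. We write $\succ_v$ for strict preference. If $G$ is bipartite, we speak of a \textbf{marriage instance}. In a vote between two matchings, a node supports the one that treats it better and abstains if it is indifferent. Let $\Delta(N,M)$ be the number of votes for $N$ minus the number of votes for $M$. The \textbf{unpopularity margin} of $M$ is $\mu(M):=\max_N\Delta(N,M)$ \cite{McC08}, and $M$ is \textbf{popular} if $\mu(M)=0$.

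An edge $uv$ \textbf{blocks} $M$ if both $u$ and $v$ strictly prefer it to their situation in $M$, and $M$ is \textbf{stable} if no edge blocks it. Under strict preferences stable matchings are popular \cite{Gar75,Chu00}. B\'erczi-Kov\'acs and Kosztol\'anyi \cite{BK23} showed that in this case the popularity of a given matching can be tested in linear time. However, a popular matching need not exist, and its existence is NP-complete to decide, both for strict roommates instances \cite{FKPZ19,GMSZ21} and for marriage instances with ties \cite{BIM10}.

Popularity concerns a single vote. In this paper we ask where repeated voting can lead. Write $N\succeq M$ if $\Delta(N,M)\ge0$. An \textbf{agenda} from $M_0$ to $M_t$ is a sequence of matchings $M_0,M_1,\dots,M_t$ with $M_{i+1}\succeq M_i$ for every $i$. The \textbf{top cycle} $\TC$ is the set of matchings to which there is an agenda from every matching \cite{Goo71,Smi73}. Equivalently, it is the smallest nonempty set whose members strictly defeat all non-members. It always exists and contains every popular matching.

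In a general election the top cycle can have any size. In spatial voting, McKelvey's chaos theorem \cite{McK76} says that if there is no majority equilibrium, then voting can lead from any point to any other. Recently Brandt, Chen, Dong, Lederer and Schlenga \cite{BCDLS26} characterized the top cycle in house allocation, where only one side votes. To our knowledge, no such result was known for the marriage or the roommates model. We show that a chaos theorem holds in both, and that its threshold is a defeat by two votes.

\subsection*{Our contribution}

\begin{enumerate}
\item Suppose that $G$ has $17$ disjoint edges. We prove that if some member of the top cycle can be defeated by two or more votes, then every matching with at least two edges is in the top cycle, and we determine when the single edges are in it as well (Theorem~\ref{thm:main}).
\item For complete strict lists, with equal sides or an even number of roommates, the top cycle is either the set of stable matchings or the set of all nonempty matchings (Theorem~\ref{thm:complete}). Random instances are of the second kind with high probability (Theorem~\ref{thm:random}). So in a typical large market, majority voting can lead from a stable matching to any single couple, with everybody else left unmatched.
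\item Testing membership in the top cycle is NP-complete (Theorem~\ref{thm:np}). This contrasts with house allocation, and with testing popularity. Still, in polynomial time one can either find a matching with unpopularity margin at most one or describe the top cycle completely (Corollary~\ref{cor:winwin}).
\end{enumerate}

Section~\ref{sec:previous} collects notation and the earlier results we need. Section~\ref{sec:structure} contains the proof of the trichotomy. Section~\ref{sec:complete} applies it to complete and random instances, and Section~\ref{sec:complexity} deals with complexity.

\section{Previous results}\label{sec:previous}

In Subsection~\ref{subsec:tc} we recall basic properties of the top cycle and the closest related work. Subsection~\ref{subsec:stable} lists the results on stable matchings used in Section~\ref{sec:complete}.

\subsubsection*{Some notations}

We write $\nu$ for the maximum size of a matching in $G$, $V(M)$ for the set of nodes covered by $M$, and $M(v)$ for the partner of $v$. Let $\vote_v(N,M)$ be $+1$ if $v$ prefers $N$, $-1$ if $v$ prefers $M$, and $0$ otherwise. Define
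\[
c(N,M):=\sum_{v\in V(N)\cap V(M)}\vote_v(N,M).
\]
A node covered by only one of the two matchings votes for that one. Hence
\begin{equation}\label{eq:delta}
\Delta(N,M)=2\,(|N|-|M|)+c(N,M).
\end{equation}
For an edge $uv$, let $c_M(uv)$ be the sum of $\vote_x(\{uv\},M)$ over the nodes $x\in\{u,v\}\cap V(M)$. Then $c(N,M)=\sum_{e\in N}c_M(e)$.

\begin{observation}\label{obs:tie}
If $A$ and $B$ are subsets of the same matching, then $c(A,B)=0$. So $A\succeq B$ if and only if $|A|\ge|B|$.
\end{observation}

The \textbf{contribution} of a path or cycle component $C$ of $N\triangle M$ is $\Delta(M\triangle C,M)$. If $K$ is a union of components, then $\Delta(M\triangle K,M)$ is the sum of their contributions.

\subsection{The top cycle}\label{subsec:tc}

Call a family $\mathcal F$ of matchings \textbf{closed} if $M\in\mathcal F$ and $N\succeq M$ imply $N\in\mathcal F$. Any two matchings are comparable under $\succeq$. Therefore the strong components of this relation are linearly ordered, and $\TC$ is the highest one. This gives the following standard facts.

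\begin{prop}\label{prop:basic}
The top cycle is nonempty and closed, and it is contained in every nonempty closed family. It contains all popular matchings. If $T\in\TC$ and $M\notin\TC$, then $\Delta(T,M)>0$.
\end{prop}

If $E\neq\emptyset$, then the nonempty matchings form a closed family, so $\emptyset\notin\TC$.

The closest earlier result concerns house allocation. There $n$ agents rank $n$ houses strictly, the houses do not vote, and only complete assignments are compared.

\begin{theorem}[Brandt et al.\ \cite{BCDLS26}]
In house allocation with $n\ge5$, the top cycle has $1$, $2$, $n!-2$, $n!-1$ or $n!$ members.
\end{theorem}

They also describe each case in terms of the first two and last two choices of the agents, which makes membership easy to test. Our results do not use this theorem and do not imply it. Agendas with strict majorities were studied for one-sided preferences by Abraham and Kavitha \cite{AK10}.

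A \textbf{popular mixed matching} is a probability distribution $p$ on matchings such that $\sum_M p(M)\Delta(M,N)\ge0$ for every matching $N$. The notion is due to Kavitha, Mestre and Nasre \cite{KMN11}.

\begin{theorem}[Brandt and Bullinger \cite{BB22}]\label{thm:mixed}
In a roommates instance with ties, a popular mixed matching can be computed in polynomial time.
\end{theorem}

\subsection{Stable matchings}\label{subsec:stable}

An edge is \textbf{stable} if it belongs to some stable matching. The following facts can be found in the book of Gusfield and Irving \cite{GI89}.

\begin{prop}\label{prop:rotations}
Consider a marriage instance with equal sides and complete strict lists.
\begin{enumerate}[i)]
\item If $S$ is a stable matching and $uv\notin S$ is a stable edge, then exactly one of $u$ and $v$ prefers $uv$ to its edge in $S$.
\item Every stable matching arises from the man-optimal one by eliminating a set of rotations. Eliminating a given rotation always adds the same vector to the incidence vector of the matching.
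\item All rotations can be eliminated one after another, passing through stable matchings. Each elimination gives at least two men a worse partner and no man a better one.
\end{enumerate}
\end{prop}

In a \textbf{random instance} the lists are complete, strict, uniformly random and independent.

\begin{theorem}[Pittel \cite{Pit92}; see also \cite{KMP90}]\label{thm:pittel}
In a random marriage instance with $n$ men and $n$ women, the number of stable edges at a given woman is asymptotically normal, with mean and variance asymptotic to $\ln n$.
\end{theorem}

\begin{theorem}[Chin and Michelen \cite{CM26}]\label{thm:cm}
For large even $n$, a random roommates instance on $n$ nodes has a stable matching with probability at most $n^{-1/17}$.
\end{theorem}

\section{Structure of the top cycle}\label{sec:structure}

Call an edge $uv$ \textbf{central} if there are disjoint edges $uu'$ and $vv'$ with $v\succ_u u'$ and $u\succ_v v'$. Our main result is the following.

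\begin{theorem}\label{thm:main}
In a roommates instance with $\nu\ge17$, exactly one of the following holds.
\begin{enumerate}[i)]
\item Every matching in $\TC$ has unpopularity margin at most $1$.
\item $\TC$ is the set of all nonempty matchings.
\item $\TC$ is the set of all matchings with at least two edges.
\end{enumerate}
If i) fails, then ii) holds if and only if $G$ has a central edge.
\end{theorem}

The margin in i) cannot be lowered to $0$. Take a triangle with cyclic preferences and $16$ isolated edges. The three maximum matchings form the top cycle, and each has margin $1$. With two such triangles and $15$ isolated edges we get case iii), since there is no central edge and every maximal matching has margin at least $2$. Section~\ref{sec:complete} gives examples of case ii).

The proof has three steps. First, a defeat by two votes yields a non-maximal member of $\TC$. Second, a non-maximal member with at least four edges yields a smaller one. Third, small members force all larger matchings into $\TC$. We assume $\nu\ge17$ throughout the section.

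\subsection{Finding a non-maximal member}

\begin{lemma}\label{lem:start}
If $M\in\TC$ and $\mu(M)\ge2$, then $\TC$ contains a non-maximal matching.
\end{lemma}
\begin{proof}
We may assume that $M$ is maximal. Then $|M|\ge\nu/2$, so $|M|\ge9$. Take $N$ with $\Delta(N,M)\ge2$. Contributions are integers, so one or two components of $N\triangle M$ already have total contribution at least $2$. We may therefore assume that there are no other components, and so $|N|\ge|M|-2\ge7$.

Let $d:=\Delta(N,M)\ge2$. By \eqref{eq:delta} we have $c(N,M)\le d+4$. Hence some $e\in N$ satisfies
\[
c_M(e)\le\frac{d+4}{7}<d-1,
\]
that is, $c_M(e)\le d-2$. Then $\Delta(N-e,M)=d-2-c_M(e)\ge0$, so the non-maximal matching $N-e$ is in $\TC$.
\end{proof}

\subsection{Decreasing the size}

\begin{definition}
A matching $Y$ is \textbf{$k$-rich} if $|Y|>k$ and some $k$-edge subset of $Y$ is in $\TC$.
\end{definition}

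By Observation~\ref{obs:tie}, every $k$-edge subset of a $k$-rich matching is in $\TC$. A $k$-rich matching exists if and only if $\TC$ has a non-maximal member with $k$ edges.

The next lemma moves along an augmenting path one edge at a time, a standard device in matching reconfiguration \cite{Ito11}.

\begin{lemma}\label{lem:maximum}
If there is a $k$-rich matching, then there is a $k$-rich maximum matching.
\end{lemma}
\begin{proof}
Suppose not. Among the largest $k$-rich matchings choose $Y$ with an augmenting path $v_0-v_1-\dots-v_{2t+1}$ that is as short as possible. If $t=0$, then $Y+v_0v_1$ is a larger $k$-rich matching. If $t>0$, then $Y-v_1v_2+v_0v_1$ shares $|Y|-1\ge k$ edges with $Y$, so it is $k$-rich. It has the shorter augmenting path $v_2-\dots-v_{2t+1}$. Both cases contradict the choice of $Y$.
\end{proof}

The key lemma says that a vote can be scaled down to small sub-matchings without the proposal losing.

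\begin{lemma}\label{lem:trim}
Let $N\succeq M$ with $\delta:=|M|-|N|\in\{0,1\}$, and let $4\le k\le|M|$. Then there are $M'\subseteq M$ and $N'\subseteq N$ with $|M'|=k$, $|N'|=k-\delta$ and $N'\succeq M'$.
\end{lemma}
\begin{proof}
Let $s:=|M|$. By induction it suffices to treat $k=s-1$, where $s\ge5$. By \eqref{eq:delta} we know that $c(N,M)\ge2\delta$, and we need edges $e\in N$ and $f\in M$ with $c(N-e,M-f)\ge2\delta$.

Choose $e$ and $f$ uniformly and independently. A node of $V(N)\cap V(M)$ remains covered by both matchings exactly when it lies on neither $e$ nor $f$, and then its vote is unchanged. Thus
\[
\mathbb E\,[c(N-e,M-f)]=\Big(1-\frac1{s-\delta}\Big)\Big(1-\frac1s\Big)\,c(N,M).
\]
For $\delta=0$ this is nonnegative. For $\delta=1$ it is at least $2(s-2)/s>1$, and since $c$ takes integer values, some choice gives at least $2$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $k\ge4$. If there is a $k$-rich matching, then there is a $(k-1)$-rich matching.
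\end{lemma}
\begin{proof}
Assume that there is no $(k-1)$-rich matching. Let $\mathcal U$ be the family of $k$-rich maximum matchings, which is nonempty by Lemma~\ref{lem:maximum}. We show that $\mathcal U$ is closed. Let $M\in\mathcal U$ and $N\succeq M$.

\begin{claim}\label{cl:maximum}
$N$ is a maximum matching.
\end{claim}
\begin{proof}
Suppose that $|N|<\nu$. As $M$ is maximum, no component of $N\triangle M$ has more edges from $N$ than from $M$. Call a component \emph{short} if it has one edge fewer from $N$ than from $M$. At least one component is short.

If some short component $C$ has a nonnegative contribution, let $N_1:=M\triangle C$. Otherwise all short components have negative contributions. Then let $N_1:=M\triangle K$, where $K$ is $N\triangle M$ with all but one of the short components removed. In both cases $|N_1|=\nu-1$ and $N_1\succeq M$.

Lemma~\ref{lem:trim} gives $M'\subseteq M$ with $k$ edges and $N'\subseteq N_1$ with $k-1$ edges such that $N'\succeq M'$. Since $M$ is $k$-rich, $M'\in\TC$, and so $N'\in\TC$. As $|N_1|=\nu-1\ge k$, the matching $N_1$ is $(k-1)$-rich, a contradiction.
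\end{proof}

By Claim~\ref{cl:maximum} we may apply Lemma~\ref{lem:trim} to $N$ and $M$ with $\delta=0$. We get $k$-edge subsets $N'\subseteq N$ and $M'\subseteq M$ with $N'\succeq M'$. Again $M'\in\TC$ implies $N'\in\TC$, so $N\in\mathcal U$.

Thus $\mathcal U$ is closed, and $\TC\subseteq\mathcal U$ by Proposition~\ref{prop:basic}. This is impossible, because $\TC$ has a member with $k<\nu$ edges.
\end{proof}

\subsection{Small members}

\begin{lemma}\label{lem:spread}
Let $1\le k\le3$. If $\TC$ has a member with $k$ edges, then it contains every matching with at least $k$ edges.
\end{lemma}
\begin{proof}
Let $X\in\TC$ and $T$ be matchings with $k$ edges each. Together they touch at most $4k$ edges of a maximum matching. Since $\nu\ge5k$, there is a $k$-edge matching $Z$ that shares no node with $X$ or $T$. By \eqref{eq:delta} we have $T\succeq Z\succeq X$, so $T\in\TC$. Supersets of $T$ are in $\TC$ by Observation~\ref{obs:tie}.
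\end{proof}

\begin{lemma}\label{lem:two}
If $\TC$ contains every matching with at least three edges, then it has a member with two edges.
\end{lemma}
\begin{proof}
There is an agenda from a maximum matching to a matching with three edges. It has a step $N\succeq M$ with $|N|<|M|$, and by \eqref{eq:delta} this step has $c(N,M)\ge2$.

Call a node of $V(N)\cap V(M)$ a \emph{winner} if it prefers $N$, and a \emph{loser} if it prefers $M$. If there are $p$ winners and $q$ losers, then $p-q\ge2$, and so $\binom p2\ge p-1>q$. Hence there is a pair $\{u,v\}$ of winners that is not equal to $\{N(y),M(y)\}$ for any loser $y$.

Let $N_0$ consist of the edges of $N$ at $u$ and $v$, and let $M_0$ consist of the edges of $M$ at $u$ and $v$. If $y\notin\{u,v\}$ is covered by both $N_0$ and $M_0$, then $N(y),M(y)\in\{u,v\}$, so $y$ is not a loser. Therefore $c(N_0,M_0)\ge2$.

The matchings $N_0$ and $M_0$ cover at most six nodes in total, so there is a matching $Z$ with $\nu-6$ edges that avoids all of them. Using edges of $Z$, extend $N_0$ to a matching $N'$ with two edges and $M_0$ to a matching $M'$ with three edges. Then $c(N',M')=c(N_0,M_0)\ge2$, so $N'\succeq M'$. As $M'\in\TC$, we get $N'\in\TC$.
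\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three cases exclude each other, since a non-maximal matching has margin at least $2$. Suppose that i) fails. By Lemma~\ref{lem:start} there is a $k$-rich matching for some $k$, and by Lemma~\ref{lem:descent} we may take $k\le3$. Also $k\ge1$, because $\emptyset\notin\TC$. By Lemma~\ref{lem:spread}, $\TC$ contains all matchings with at least three edges. By Lemmas~\ref{lem:two} and~\ref{lem:spread}, it contains all matchings with at least two edges.

Let $|M|\ge2$ and $e\in E$. By \eqref{eq:delta}, $\{e\}\succeq M$ holds if and only if $|M|=2$ and $c_M(e)=2$. Such an $M$ exists exactly when $e$ is central. So if there is a central edge, then $\TC$ has a one-edge member, and Lemma~\ref{lem:spread} gives ii). If there is none, then the matchings with at least two edges form a closed family, which gives iii).
\end{proof}

The proof never uses the transitivity of the preferences. So Theorem~\ref{thm:main} also holds for partial orders, and for arbitrary asymmetric relations $\succ_v$.

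\section{Complete preference lists}\label{sec:complete}

Call an instance \textbf{complete} if its preferences are strict and $G$ is either a complete graph on an even number of nodes or a complete bipartite graph with equal sides.

\begin{theorem}\label{thm:complete}
In a complete instance with at least $34$ nodes, $\TC$ is either the set of stable matchings or the set of all nonempty matchings.
\end{theorem}
\begin{proof}
Here $\nu=|V|/2\ge17$. Suppose first that case i) of Theorem~\ref{thm:main} holds. Then all members of $\TC$ are maximal, and hence perfect. If an edge $uv$ blocked some $M\in\TC$, then $M-uM(u)-vM(v)+uv$ would tie with $M$, giving a member of $\TC$ that is not perfect. So all members of $\TC$ are stable. Conversely, stable matchings are popular and thus lie in $\TC$.

It remains to find a central edge. Let each node mark its two worst edges. Since $|E|\ge|V|^2/4>2|V|$, some edge $uv$ is unmarked. Take an edge $uu'$ marked by $u$, and an edge $vv'$ marked by $v$ with $v'\ne u'$. These edges show that $uv$ is central.
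\end{proof}

In a marriage instance, the first alternative forces the nodes to have fewer than three stable partners on average.

\begin{lemma}\label{lem:few}
Consider a complete marriage instance with $n$ men and $n$ women. If $\TC$ is the set of stable matchings, then there are at most $3n-2$ stable edges.
\end{lemma}
\begin{proof}
Let $H$ be the graph of stable edges, and let $h$ be its number of edges. Fix a stable matching $S$. By Proposition~\ref{prop:rotations} i), every perfect matching of $H$ ties with $S$. So it lies in $\TC$ and is stable. Thus the stable matchings are exactly the perfect matchings of $H$.

The perfect matching polytope of the bipartite graph $H$ is defined by nonnegativity and by $2n$ linearly dependent degree equations. It has a strictly positive point, since every edge of $H$ lies in a perfect matching. So its dimension is at least $h-2n+1$.

Let $r$ be the number of rotations. By Proposition~\ref{prop:rotations} ii) the dimension is at most $r$. By part iii), each rotation brings at least two new stable edges, so $h\ge n+2r$. Therefore $h-2n+1\le(h-n)/2$, which gives $h\le3n-2$.
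\end{proof}

\begin{theorem}\label{thm:random}
Consider a random marriage instance with $n$ men and $n$ women, or a random roommates instance with $2n$ nodes. With probability tending to $1$ as $n\to\infty$, the top cycle is the set of all nonempty matchings.
\end{theorem}
\begin{proof}
In the marriage case, Theorem~\ref{thm:pittel} shows that the expected number of women with at most six stable edges is $o(n)$. By Markov's inequality, with probability tending to $1$ at least half of the women have seven or more. Then there are more than $3n$ stable edges, and we apply Lemma~\ref{lem:few} and Theorem~\ref{thm:complete}.

In the roommates case, with probability tending to $1$ there is no stable matching, by Theorem~\ref{thm:cm}. Since $\TC$ is nonempty, Theorem~\ref{thm:complete} applies again.
\end{proof}

\section{Testing membership in the top cycle}\label{sec:complexity}

In this section we show that it is hard to tell the cases of Theorem~\ref{thm:main} apart.

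\begin{theorem}\label{thm:np}
Deciding whether a given matching of a roommates instance with ties belongs to the top cycle is NP-complete. It is NP-hard already for complete marriage instances. For these instances, deciding whether the top cycle equals the set of stable matchings is coNP-complete.
\end{theorem}

Subsection~\ref{subsec:inNP} proves membership in NP, and Subsection~\ref{subsec:hard} gives the reduction.

\subsection{Short certificates}\label{subsec:inNP}

It is well known that a popular mixed matching (a maximal lottery, in the language of voting theory) is supported on the top cycle. We include the argument.

\begin{lemma}\label{lem:member}
A member of $\TC$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Compute a popular mixed matching $p$ by Theorem~\ref{thm:mixed}. Write $p=p'+p''$, where $p'$ is supported on $\TC$ and $p''$ outside $\TC$, and extend $\Delta$ bilinearly. If $p'=0$, then $\Delta(p,T)<0$ for $T\in\TC$, which is impossible. Now $0\le\Delta(p,p')=\Delta(p'',p')$, and by Proposition~\ref{prop:basic} this forces $p''=0$. So any matching in the support of $p$ will do.
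\end{proof}

The margin of a matching can be computed as a maximum weight matching, using the weights $2+c_M(e)$. Applying this to the matching of Lemma~\ref{lem:member} and using Theorem~\ref{thm:main}, we obtain the following.

\begin{corollary}\label{cor:winwin}
If $\nu\ge17$, then in polynomial time we can either find a matching with unpopularity margin at most $1$, or determine that case ii) or case iii) of Theorem~\ref{thm:main} holds, and which of the two.
\end{corollary}

\begin{lemma}\label{lem:short}
Let $M_0,\dots,M_t$ be a shortest agenda from $M_0$ to $M_t$. If $\mu(M_i)\le1$ for all $i<t$, then $t\le2|E|+4$.
\end{lemma}
\begin{proof}
We may assume $t\ge1$. Let $r:=\lfloor(t-1)/2\rfloor$, and let $A_{ij}:=\Delta(M_{2i},M_{2j})$ for $0\le i,j\le r$. For $i<j$ we have $A_{ij}>0$, since otherwise we could go from $M_{2i}$ directly to $M_{2j}$. Also $A_{ij}\le\mu(M_{2j})\le1$. So $A_{ij}$ is the sign of $j-i$.

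Row $i$ minus row $i+1$ has a $1$ in positions $i$ and $i+1$ and zeros elsewhere. Hence $A$ has rank at least $r$. On the other hand,
\[
\Delta(N,M)=-2|M|+\sum_{e\in N}\big(2+c_M(e)\big)
\]
is an affine function of the incidence vector of $N$. So $A$ has rank at most $|E|+1$. Thus $r\le|E|+1$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:inNP}
Membership in the top cycle is in NP.
\end{lemma}
\begin{proof}
If $\nu\le16$, then there are only polynomially many matchings and we compute $\TC$ directly. Otherwise let $T$ be the given matching, and let $M_0\in\TC$ be the matching found in Lemma~\ref{lem:member}.

The certificate is an agenda starting at $M_0$. All of its matchings lie in $\TC$. We accept if it ends at $T$. If it ends at another matching of margin at least $2$, then Theorem~\ref{thm:main} describes $\TC$ explicitly, and we accept if $T$ fits the description. In all other cases we reject.

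If $T\in\TC$, take a shortest agenda from $M_0$ that ends at $T$ or at a matching of margin at least $2$. It is accepted, and by Lemma~\ref{lem:short} it has at most $2|E|+4$ steps.
\end{proof}

\subsection{Reduction from satisfiability}\label{subsec:hard}

Take a formula with nonempty clauses $C_1,\dots,C_q$, where $q\geq1$. We may assume that no clause contains complementary literals and that every variable occurs with both signs. Two occurrences of literals \emph{conflict} if the literals are complementary.

We first build a digraph $D$ with forbidden pairs of arcs, following the idea of Gabow, Maheshwari and Osterweil \cite{GMO76}. Take nodes $z_1,\dots,z_q$ and put $z_{q+1}:=z_1$. For each occurrence of a literal in $C_j$, add a directed path from $z_j$ to $z_{j+1}$ with new inner nodes and with one arc for each conflict of this occurrence. The two arcs that belong to the same conflict are \textbf{twins}. Add isolated nodes, if needed, so that $D$ has at least $17$ nodes.

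A directed cycle of $D$ selects one occurrence from each clause, and every such selection gives a directed cycle. So the formula is satisfiable if and only if $D$ has a directed cycle that does not contain a pair of twins.

Now we define a complete marriage instance. For every node $x$ of $D$ there is a man $a_x$ and a woman $b_x$, who rank each other first. For every pair of twins $x\to y$ and $x'\to y'$ there is a \textbf{ladder} of four men and four women, whose lists begin as follows:
\[
\begin{array}{ll@{\qquad\qquad}ll}
m_1:& w_1,\ b_{y'},\ w_2 & w_1:& m_2,\ a_x,\ m_1\\
m_2:& w_3,\ w_2,\ w_1    & w_2:& m_1,\ m_2,\ m_3\\
m_3:& w_2,\ w_3,\ w_4    & w_3:& m_4,\ m_3,\ m_2\\
m_4:& w_4,\ b_{y},\ w_3  & w_4:& m_3,\ a_{x'},\ m_4
\end{array}
\]
All lists are completed arbitrarily. The \textbf{entry} of the arc $x\to y$ is the edge $a_xw_1$, and its \textbf{exit} is $m_4b_y$. The entry of $x'\to y'$ is $a_{x'}w_4$, and its exit is $m_1b_{y'}$.

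The ten displayed edges inside a ladder form a $2\times4$ grid. It has five perfect matchings, which we call \textbf{states}. In a given state, an entry or exit is \textbf{open} if its end in the ladder prefers it to the current partner. The five states are these:

\begin{center}
\begin{tabular}{lll}
\toprule
partners of $m_1,m_2,m_3,m_4$ & open entries & open exits\\
\midrule
$w_1,w_2,w_3,w_4$ & both & none\\
$w_1,w_3,w_2,w_4$ & both & none\\
$w_2,w_1,w_4,w_3$ & none & both\\
$w_1,w_2,w_4,w_3$ & that of $x\to y$ & that of $x\to y$\\
$w_2,w_1,w_3,w_4$ & that of $x'\to y'$ & that of $x'\to y'$\\
\bottomrule
\end{tabular}
\end{center}

Let $\mathcal P$ be the family of perfect matchings consisting of all the edges $a_xb_x$ and one state of each ladder. For $M\in\mathcal P$ and any matching $N$, equation \eqref{eq:delta} gives
\begin{equation}\label{eq:perfect}
\Delta(N,M)=\sum_{e\in N}c_M(e)-|V\setminus V(N)|.
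\end{equation}

\begin{claim}\label{cl:weights}
Let $M\in\mathcal P$. Then $c_M(e)\le0$ for every edge $e$, so $M$ is stable. If $c_M(e)=0$, then $e$ is an edge $a_xb_x$, a grid edge, or an open entry or exit. Open entries and exits have value $0$.
\end{claim}
\begin{proof}
Eight of the ten grid edges are the last displayed choice of one of their ends, so they cannot block. The other two are $m_2w_2$ and $m_3w_3$. If $m_2$ prefers $w_2$ to his partner, then he is matched to $w_1$. In that case $w_2$ has her first choice $m_1$. Similarly, if $m_3$ prefers $w_3$ to his partner, then $w_3$ has her first choice $m_4$. So $c_M(e)\le0$ on grid edges.

The nodes $a_x$ and $b_x$ have their first choices. Hence an entry or exit has value $0$ if it is open and $-2$ otherwise. Every remaining edge outside $M$ is worse for both of its ends than their edges in $M$.
\end{proof}

\begin{claim}\label{cl:unsat}
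If the formula is unsatisfiable, then $\TC$ is the set of stable matchings.
\end{claim}
\begin{proof}
Let $M\in\mathcal P$ and $N\succeq M$. By \eqref{eq:perfect} and Claim~\ref{cl:weights}, $N$ is perfect and all its edges have value $0$. Each ladder has four men and four women, so $N$ contains as many of its entries as of its exits. By the table, at each ladder $N$ contains either no entry and no exit, or exactly the entry and the exit of one arc. In the latter case call this arc \emph{used}. No two used arcs are twins.

If a used arc ends at $y$, then $b_y$ is not matched to $a_y$ in $N$. So $a_y$ is covered by an entry, and a used arc starts at $y$. Thus if any arc were used, the used arcs would contain a directed cycle without twins, and the formula would be satisfiable.

Therefore no arc is used, and $N\in\mathcal P$. So $\mathcal P$ is closed and $\TC\subseteq\mathcal P$. All members of $\mathcal P$ are stable, and all stable matchings lie in $\TC$.
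\end{proof}

\begin{claim}\label{cl:sat}
If the formula is satisfiable, then $\TC$ is the set of all nonempty matchings.
\end{claim}
\begin{proof}
Take a directed cycle $Q$ of $D$ without twins. Choose $M\in\mathcal P$ in which the entry and the exit of every arc of $Q$ are open. We modify $M$ as follows. Delete $a_xb_x$ for every node $x$ of $Q$. For every arc of $Q$, replace the state of its ladder by
\[
\{a_xw_1,\ m_1w_2,\ m_2w_3,\ m_3w_4,\ m_4b_y\}
\quad\text{or}\quad
\{a_{x'}w_4,\ m_4w_3,\ m_3w_2,\ m_2w_1,\ m_1b_{y'}\},
\]
according to whether the arc plays the role of $x\to y$ or of $x'\to y'$.

The result is a perfect matching $N$. Each of its edges either lies in $M$, or is better than $M$ for one end and worse for the other. So $\Delta(N,M)=0$, and $N\in\TC$ because $M$ is stable. But $a_xb_x$ blocks $N$ for every node $x$ of $Q$. The instance has at least $34$ nodes, so Theorem~\ref{thm:complete} finishes the proof.
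\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Membership in NP is Lemma~\ref{lem:inNP}. By Claims~\ref{cl:unsat} and~\ref{cl:sat}, a fixed one-edge matching lies in $\TC$ if and only if the formula is satisfiable. The same claims show that $\TC$ is the set of stable matchings if and only if the formula is unsatisfiable. This last property is in coNP: in a complete instance with at least $34$ nodes, by Theorem~\ref{thm:complete} it fails exactly when a fixed one-edge matching lies in $\TC$.
\end{proof}

\section*{Open questions}

We have not tried to optimize the constant $17$. What is the smallest value for which Theorem~\ref{thm:main} holds? Our agendas may use tied votes and may pass through small matchings, and the proofs depend on both. Is there a similar theorem if every step needs a strict majority, or if only maximum matchings may be proposed? The case of weighted voters is also left open, since Observation~\ref{obs:tie} fails there.

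\begin{thebibliography}{99}

\bibitem{AK10}
D.~J. Abraham and T.~Kavitha. Voting paths. \emph{SIAM Journal on Discrete Mathematics}, 24(2):520--537, 2010.

\bibitem{BK23}
E.~B\'erczi-Kov\'acs and K.~Kosztol\'anyi. Testing popularity in linear time via maximum matching. arXiv:2312.01880, 2023.

\bibitem{BIM10}
P.~Bir\'o, R.~W. Irving, and D.~F. Manlove. Popular matchings in the marriage and roommates problems. In \emph{CIAC 2010}, LNCS 6078, pages 97--108, 2010.

\bibitem{BB22}
F.~Brandt and M.~Bullinger. Finding and recognizing popular coalition structures. \emph{Journal of Artificial Intelligence Research}, 74:569--626, 2022.

\bibitem{BCDLS26}
F.~Brandt, H.~Chen, C.~Dong, P.~Lederer, and A.~Schlenga. Majoritarian assignment rules. In \emph{AAMAS 2026}. arXiv:2602.14816.

\bibitem{CM26}
B.~Chin and M.~Michelen. The random stable roommates problem typically has no solution. arXiv:2601.07612, 2026.

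\bibitem{Chu00}
K.~S. Chung. On the existence of stable roommate matchings. \emph{Games and Economic Behavior}, 33(2):206--230, 2000.

\bibitem{FKPZ19}
Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang. Popular matchings and limits to tractability. In \emph{SODA 2019}, pages 2790--2809, 2019.

\bibitem{GMO76}
H.~N. Gabow, S.~N. Maheshwari, and L.~J. Osterweil. On two problems in the generation of program test paths. \emph{IEEE Transactions on Software Engineering}, 2(3):227--231, 1976.

\bibitem{Gar75}
P.~G\"ardenfors. Match making: assignments based on bilateral preferences. \emph{Behavioral Science}, 20:166--173, 1975.

\bibitem{Goo71}
I.~J. Good. A note on Condorcet sets. \emph{Public Choice}, 10:97--101, 1971.

\bibitem{GMSZ21}
S.~Gupta, P.~Misra, S.~Saurabh, and M.~Zehavi. Popular matching in roommates setting is NP-hard. \emph{ACM Transactions on Computation Theory}, 13(2):1--20, 2021.

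\bibitem{GI89}
D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

\bibitem{Ito11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno. On the complexity of reconfiguration problems. \emph{Theoretical Computer Science}, 412:1054--1065, 2011.

\bibitem{KMN11}
T.~Kavitha, J.~Mestre, and M.~Nasre. Popular mixed matchings. \emph{Theoretical Computer Science}, 412:2679--2690, 2011.

\bibitem{KMP90}
D.~E. Knuth, R.~Motwani, and B.~Pittel. Stable husbands. \emph{Random Structures and Algorithms}, 1:1--14, 1990.

\bibitem{McC08}
R.~M. McCutchen. The least-unpopularity-factor and least-unpopularity-margin criteria for matching problems with one-sided preferences. In \emph{LATIN 2008}, pages 593--604, 2008.

\bibitem{McK76}
R.~D. McKelvey. Intransitivities in multidimensional voting models and some implications for agenda control. \emph{Journal of Economic Theory}, 12:472--482, 1976.

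\bibitem{Pit92}
B.~Pittel. On likely solutions of a stable marriage problem. \emph{Annals of Applied Probability}, 2(2):358--401, 1992.

\bibitem{Smi73}
J.~H. Smith. Aggregation of preferences with variable electorate. \emph{Econometrica}, 41:1027--1041, 1973.

\end{thebibliography}

\end{document}
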